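\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Oh}{\mathcal O}

\title{Tight Bounds for Broadcasting and Gossiping\\
in Directed Radio Networks of Known Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider centrally computed schedules for radio networks, in
which a node hears a message only when exactly one of its in-neighbors
transmits. Undirected networks with $n$ nodes and radius $D$ admit broadcast
schedules of length $D+\Oh((\log n)^2)$, but the known bounds for directed
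networks multiply $D$ by a logarithm. We remove this factor: every directed
network has a schedule of length $\Oh(D+(\log n)^2)$, which is optimal. We
also determine the second-order term. For $D$ up to a fixed power of $n$,
the optimal worst-case length is $D+\Theta(\sqrt D\log n+(\log n)^2)$.
Hence directing the edges costs only a constant factor, yet it rules out a
polylogarithmic additive overhead. Finally, we show that gossiping takes
$\Oh(D+\Delta\log n/\log\Delta)$ rounds in every strongly connected network
of diameter $D$ and maximum in-degree $\Delta$. This is optimal, and it
closes the remaining gap for undirected networks as well. All our schedules
are computed deterministically in polynomial time.
\end{abstract}
\medskip
\noindent\textbf{Keywords:}
Radio networks; broadcasting; gossiping; directed graphs; lower bounds

\section{Introduction}

Sending one message to all nodes is the most basic task in a radio
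network~\cite{CK85}. Time proceeds in rounds, and simultaneous transmissions
to the same node destroy each other. Even a scheduler who knows the entire
network therefore faces two obstacles. The message needs $D$ rounds to reach
a node at distance $D$ from the source, and Alon, Bar-Noy, Linial, and
Peleg~\cite{ABLP91} showed that collisions alone can cost
$\Omega((\log n)^2)$ rounds. The early schedules of Chlamtac and
Weinstein~\cite{CW91} pay the product of these two costs.

For undirected networks, a series of papers replaced the product by a sum.
Gaber and Mansour~\cite{GM03} obtained length $\Oh(D+(\log n)^5)$, and Elkin
and Kortsarz~\cite{EK07} lowered the exponent to four. G\k{a}sieniec, Peleg,
and Xin~\cite{GPX07} reached the optimal length $D+\Oh((\log n)^2)$ by a
randomized construction, and Kowalski and Pelc~\cite{KP07} constructed
schedules of length $\Oh(D+(\log n)^2)$ deterministically.

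These results rely on symmetry. An undirected edge joins equal or adjacent
distance layers, so collisions in one layer can be resolved while the
message travels on. A directed edge may point back across arbitrarily many
layers, so the front of a broadcast can jam everything that it has left
behind. To our knowledge, the best general bound for directed networks is
still $\Oh(D\log(1+n/D)+(\log n)^2)$. It follows from the randomized protocol
of Czumaj and Rytter~\cite{CR06}, which does not use the topology at all.
This leaves a basic question: do distance and collisions also contribute
additively in directed networks?

We show that they do, up to a constant factor. Every directed network has a
broadcast schedule of length
\[
 D+\Oh\bigl(\sqrt D\log n+(\log n)^2\bigr)=\Oh\bigl(D+(\log n)^2\bigr).
\]
The mixed term $\sqrt D\log n$ has no counterpart in undirected networks. We
prove that it is necessary whenever $D\le n^c$ for a constant $c>0$, even if
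the network is acyclic.

Our approach also applies to gossiping, where every node must learn the
message of every other node. For undirected networks of diameter $D$ and
maximum degree $\Delta$, G\k{a}sieniec et al.~\cite{GPX07} gave schedules of
length $\Oh(D+\Delta\log n)$. Cicalese, Manne, and Xin~\cite{CMX09} improved
this to $\Oh(D+\Delta\log n/(\log\Delta-\log\log n))$ for
$\Delta=\Omega(\log n)$ and noted the lower bound
$\Omega(D+\Delta\log n/\log\Delta)$. We attain this lower bound for all
$\Delta$ and in all strongly connected directed networks.

Section~\ref{sec:prelim} fixes the model and collects our tools.
Section~\ref{sec:lower} proves the lower bound by forcing a bundle of long
paths to pause repeatedly for the nodes that it jams. Section~\ref{sec:upper}
matches this bound with a schedule built backward in time, in which the
nodes that still need the message either move toward the source or merge.
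Section~\ref{sec:gossip} runs a similar process forward in time to solve
gossiping, and Section~\ref{sec:conclusion} lists what remains open.

\section{Preliminaries}
\label{sec:prelim}

We write $[k]=\{1,\ldots,k\}$, and logarithms without a base are natural.
For a weight function $w$ and a set $X$, we put $w(X)=\sum_{x\in X}w(x)$.

\subsection{Radio Networks}

A \emph{network} is a loopless directed graph on a set $V$ of $n\ge2$ nodes.
Let $N^-(v)$ be the set of in-neighbors of $v$, and let
$N^-[v]=N^-(v)\cup\{v\}$. The integer $\Delta\ge2$ is an upper bound on all
in-degrees.

A \emph{schedule} specifies a set of transmitting nodes for each round. Its
\emph{length} is the number of rounds. A node $v$ \emph{hears} an
in-neighbor $u$ in a round if $u$ is the only transmitting node in $N^-[v]$.

In \emph{broadcasting}, only a source $s$ is informed at the start. Only
informed nodes may transmit, a node becomes informed when it hears another
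node, and all nodes must be informed at the end. The \emph{radius} is the
largest distance from $s$ to a node, and we assume that it is finite. In
\emph{gossiping}, the network is strongly connected and every node starts
with its own message. A transmission carries all messages known to its
sender, and every node must learn all messages.

\begin{theorem}[\cite{ABLP91}]
\label{thm:ablp}
There are $n$-node networks of radius $2$ in which every broadcast schedule
has length $\Omega((\log n)^2)$.
\end{theorem}

\subsection{Three Standard Tools}

The first tool is the Decay procedure of Bar-Yehuda, Goldreich, and
Itai~\cite{BGI92}. We use a deterministic weighted form, in the spirit of
the spokesman election of~\cite{CW91}. Put
\[
 m=4\lceil\log_2(\Delta+1)\rceil .
\]

\begin{lemma}
\label{lem:decay}
Let $U,B\subseteq V$, let $w$ be a positive weight function, and suppose
that every node of $B$ has an in-neighbor in $U$. In polynomial time one can
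find $T_1,\ldots,T_m\subseteq U$ such that the nodes of $B$ with exactly one
in-neighbor in some $T_j$ have total weight at least $w(B)/2$.
\end{lemma}
\begin{proof}
For each $i\in[m/4]$, sample four subsets of $U$, including each node
independently with probability $2^{-i}$. A node with
$k\in[2^{i-1},2^i)$ in-neighbors in $U$ has exactly one in such a subset
with probability $k2^{-i}(1-2^{-i})^{k-1}\ge1/(2e)$. It is missed four times
with probability at most $(1-1/(2e))^4<1/2$. These probabilities can be
computed exactly after any of the choices have been fixed, so the method of
conditional expectations applies.
\end{proof}

\noindent The second tool is a folklore fact about independent sets.

\begin{lemma}
\label{lem:partition}
The vertices of a loopless directed graph with positive weights $w$ can be
partitioned in polynomial time into sets $A,B,C$ such that $A$ is
independent, every vertex of $B$ has an in-neighbor in $A$, and
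$w(C)\le w(B)$.
\end{lemma}
\begin{proof}
Write $N^+(x)$ for the set of out-neighbors of $x$. Double counting gives
$\sum_xw(x)w(N^+(x))=\sum_xw(x)w(N^-(x))$, so some $x$ satisfies
$w(N^+(x))\ge w(N^-(x))$. Put $x$ into $A$, the set $N^+(x)$ into $B$, and
$N^-(x)\setminus N^+(x)$ into $C$. Delete all these vertices and repeat.
\end{proof}

\noindent The third tool is Harris's inequality. An event determined by a
set $F$ is \emph{increasing} if adding elements to $F$ cannot destroy it.

\begin{lemma}[\cite{Harris60}]
\label{lem:harris}
Let $F$ contain each element of a finite set independently, with arbitrary
probabilities. Then increasing events $E_1,\ldots,E_k$ satisfy
$\Pr[E_1\cap\cdots\cap E_k]\ge\prod_i\Pr[E_i]$.
\end{lemma}

\section{A Lower Bound for Broadcasting}
\label{sec:lower}

In this section we construct networks of radius $D$ that have no schedule of
length $D+\Lambda$. Fix positive integers $D,\Lambda$ with
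$\sqrt D\le\Lambda\le D/20$, and set
\[
 \beta=\frac1{\sqrt D},\qquad
 \theta=1+\beta,\qquad
 \kappa=\beta\Lambda\ge1,\qquad
 W=\bigl\lceil900\sqrt D\,e^{2\kappa}\bigr\rceil .
\]
The networks will have $(De^\kappa)^{\Oh(1)}$ nodes, so we can eventually
take $\kappa=\Theta(\log n)$.

\begin{definition}[Track Construction]
\label{def:tracks}
For each $a\in[W]$, add a directed path
$s\to(a,1)\to\cdots\to(a,D)$. We call $(a,i)$ the node at \emph{position}
$i$ of \emph{track} $a$, and put $\mathcal P=[W]\times[D-1]$. Given a family
of nonempty subsets of $\mathcal P$, add a \emph{receiver} $r_F$ for each
member $F$. Its in-neighbors are all nodes $(a,j)$ such that $(a,i)\in F$
for some $i\le j$. If $i_F$ is the least position occurring in $F$, attach
to $r_F$ a new outgoing path with $D-i_F-1$ edges, called its \emph{tail}.
\end{definition}

\noindent The network is acyclic and has radius $D$. Every track and every
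tail ends at distance exactly $D$ from the source. Hence a track can pause
only $\Lambda$ times, while a receiver can wait only $\Lambda$ rounds for
a pause that lets it hear.

Consider a schedule that informs all tracks in rounds
$0,\ldots,D+\Lambda-1$. After moving initial empty rounds to the end, we may
assume that $s$ transmits in round $0$. We call its restriction to the
source and the tracks a \emph{track schedule}. As no edge leaves a receiver
or a tail toward a track, the possible track schedules do not depend on the
family of receivers.

Fix a track schedule. For $t\in[D]$, the \emph{head} of track $a$ is its
last informed node at the start of round $t$. Its position $h_a(t)$
satisfies
\begin{equation}
 t-\Lambda\le h_a(t)\le t,
 \label{eq:heads}
\end{equation}
where the first inequality holds because only $D+\Lambda-t$ rounds remain.
A track \emph{idles} in round $t\in[D-1]$ if its head does not transmit.
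Otherwise its head advances by one position. For $t\in[D-1]$, put
\[
 S_t=\{(a,i)\in\mathcal P:\ (a,j)\text{ transmits in round $t$ for some }j\ge i\}.
\]
The receiver $r_F$ can hear in round $t$ only if $F\cap S_t$ meets exactly
one track. We say that $F$ \emph{blocks} the track schedule if
$i_F+\Lambda<D$ and this happens for no $t\in[i_F+\Lambda]$. In that case
$r_F$ is uninformed after round $i_F+\Lambda$, and the end of its tail is
not informed in time.

We will show that a random set $F$ blocks the schedule with probability
$(De^\kappa)^{-\Oh(1)}$. A schedule may stagger the tracks, so that most
receivers hear their earliest track without any pause. To account for this,
we weight the tracks exponentially by their progress. Define
\[
 \nu(a,i)=\beta\theta^{i-1},\qquad
 M_t=\sum_{a\in[W]}\theta^{h_a(t)},\qquad
 z_t=\frac1{M_t}\sum_{a\text{ idles in round }t}\theta^{h_a(t)}.
\]
The first $i$ nodes of a track have total $\nu$-mass $\theta^i-1$, so
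\begin{equation}
 \nu(S_t)\ge(1-z_t)M_t-W.
 \label{eq:mass}
\end{equation}
We give round $t\in[D-1]$ the \emph{budget} $b_t=z_t+\beta\kappa$.

\begin{lemma}
\label{lem:budget}
The budgets satisfy $\sum_{t=1}^{D-1}b_t\le3\Lambda$.
\end{lemma}
\begin{proof}
We have $M_{t+1}=M_t(\theta-\beta z_t)\le M_t\theta e^{-\beta z_t/\theta}$.
Moreover, $M_1=W\theta$, and $M_D\ge W\theta^{D-\Lambda}$ by
\eqref{eq:heads}. Hence
$(\beta/\theta)\sum_tz_t\le\Lambda\log\theta\le\beta\Lambda$, which gives
$\sum_tz_t\le2\Lambda$. Finally, $D\beta\kappa=\Lambda$.
\end{proof}

\noindent We want $F$ to avoid some of the sets $S_t$ and to meet the others
in two tracks. To separate the two kinds of rounds, we adapt the greedy
selection and the averaging over densities from the proof of
Theorem~\ref{thm:ablp} in~\cite{ABLP91}. Here each round counts only in
proportion to its budget. Put $L=\lfloor\sqrt D/2\rfloor$, and let
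$\lambda_\ell=2^{-\ell}/W$ for $\ell\in[L]$.

\begin{lemma}
\label{lem:scale}
There are $\lambda\in\{\lambda_1,\ldots,\lambda_L\}$ and
$R\subseteq\mathcal P$ with the following properties. Put
$y_t=\lambda\nu(S_t\setminus R)$, and call round $t\in[D-1]$ \emph{live} if
$S_t\not\subseteq R$. Then $y_t>b_t$ for every live round, and
\begin{equation}
 \lambda\nu(R)+\sum_{t\text{ live}}\frac{b_t^2}{y_t}\le36\kappa .
 \label{eq:scale}
\end{equation}
\end{lemma}
\begin{proof}
Start with $R=\emptyset$ and process the scales $\ell=1,\ldots,L$ in order.
At scale $\ell$, as long as some round satisfies
$0<\lambda_\ell\nu(S_t\setminus R)\le b_t$, add $S_t$ to $R$. Let $R_\ell$
be the result, and put $y_{t,\ell}=\lambda_\ell\nu(S_t\setminus R_\ell)$.
Each $y_{t,\ell}$ is either zero or larger than $b_t$.

A set $S_t$ is added at most once. If this happens at scale $k$, it
contributes at most $\sum_{\ell\ge k}\lambda_\ell b_t/\lambda_k\le2b_t$ to
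$\sum_\ell\lambda_\ell\nu(R_\ell)$. Furthermore,
$y_{t,\ell+1}\le y_{t,\ell}/2$. The sum of $b_t^2/y_{t,\ell}$ over the
scales with $y_{t,\ell}>b_t$ is therefore also at most $2b_t$. By
Lemma~\ref{lem:budget}, the left-hand sides of \eqref{eq:scale} for the
pairs $(\lambda_\ell,R_\ell)$ sum to at most $12\Lambda$. Since
$L\ge\sqrt D/3$, one of them is at most $36\kappa$.
\end{proof}

\noindent Fix such $\lambda$ and $R$. Let $\tau$ be the first live round,
with $\tau=D$ if there is none. The next lemma shows that $\tau$ is not too
late, and that no single track dominates the rounds that follow it.

\begin{lemma}
\label{lem:window}
We have $\tau+\Lambda<D$. In every live round $t\le\tau+\Lambda$, each track
contributes at most $y_t/12$ to $y_t$.
\end{lemma}
\begin{proof}
Every node $(a,i)$ with $i<h_a(\tau)$ has transmitted before round $\tau$
and hence lies in $R$. These nodes have total mass $M_\tau/\theta-W$. By
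\eqref{eq:heads}, \eqref{eq:scale}, and $\lambda W\le1$,
\begin{equation}
 \lambda W\theta^{\tau-\Lambda}\le\lambda M_\tau
 \le\theta(36\kappa+1)\le74\kappa .
 \label{eq:tau}
\end{equation}
Now $\lambda W\ge2^{-\sqrt D/2}$, $\theta\ge2^\beta$, and
$\log_2(74\kappa)\le7\kappa$. It follows that
$\tau-\Lambda\le D/2+7\Lambda$, so $\tau+\Lambda\le D/2+9\Lambda<D$.

For $t\le\tau+\Lambda$, one track contributes at most
$\lambda\theta^{\tau+\Lambda}$ to $y_t$. By \eqref{eq:tau}, this is at most
$74\kappa e^{2\kappa}/W\le\beta\kappa/12$. Live rounds satisfy
$y_t>b_t\ge\beta\kappa$, which proves the claim.
\end{proof}

\noindent There are too many live rounds to treat them separately. However,
two heads from round $\tau$ jam every later round in which neither of their
tracks idles. We place three such heads into $F$ and leave only the
remaining rounds to chance.

\begin{lemma}
\label{lem:block}
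Choose $\ell\in[L]$ uniformly, and let $F_0$ contain each $x\in\mathcal P$
independently with probability $1-e^{-\lambda_\ell\nu(x)}$. Obtain $F$ by
adding three independent uniform elements of $\mathcal P$ to $F_0$. Then $F$
blocks any fixed track schedule with probability at least
$(De^\kappa)^{-C_1}$, where $C_1$ is an absolute constant.
\end{lemma}
\begin{proof}
We first find a suitable triple. The set $H=S_\tau\setminus R$ consists of
heads of round $\tau$, and $\lambda\nu(H)=y_\tau>\beta\kappa$. Draw three
nodes independently from $H$ with probabilities proportional to $\nu$. By
Lemma~\ref{lem:window}, they lie on distinct tracks with probability at
least $3/4$.

Let $t\le\tau+\Lambda$ be live, so that $t\ge\tau$. A node of $H$ can lie
outside $S_t$ only if its track idles in round $t$. Since
$h_a(\tau)\le h_a(t)$, a drawn node lies outside $S_t$ with probability
\[
 \sigma_t\le\frac{\lambda\beta z_tM_t}{\beta\kappa}
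 =\frac{z_t\lambda M_t}{\kappa}.
\]
If $z_t\le1/2$, then \eqref{eq:mass} and \eqref{eq:scale} give
$\lambda M_t/2\le\lambda\nu(S_t)+1\le y_t+37\kappa$. Therefore
\[
 \sigma_t\le74z_t(1+y_t),
\]
and this inequality is trivial for $z_t>1/2$. Call the live round
$t\le\tau+\Lambda$ \emph{exposed} if at least two of the three drawn nodes
lie outside $S_t$. This has probability at most $3\sigma_t^2$.

Put $\varphi(y)=-2\log(1-e^{-y/3})$. From $\varphi(y)\le2/(e^{y/3}-1)$ we
obtain $(1+y)^2\varphi(y)=\Oh(1/y)$, uniformly for $y>0$. Together with
$z_t\le b_t$ and \eqref{eq:scale}, this gives
\[
 \mathbb E\Bigl[\sum_{t\text{ exposed}}\varphi(y_t)\Bigr]
 =\Oh\Bigl(\sum_{t\text{ live}}\frac{b_t^2}{y_t}\Bigr)=\Oh(\kappa).
\]
By Markov's inequality, we can fix a triple in $H$ on distinct tracks for
which $\sum_{t\text{ exposed}}\varphi(y_t)=\Oh(\kappa)$.

With probability at least $1/(L(WD)^3)$, the experiment in the statement
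picks this triple and the scale with $\lambda_\ell=\lambda$. Condition on
this event. For an exposed round $t$, Lemma~\ref{lem:window} lets us split
the tracks into two groups that each contribute at least $y_t/3$ to $y_t$.
Hence $F_0\cap(S_t\setminus R)$ meets at least two tracks with probability
at least $(1-e^{-y_t/3})^2=e^{-\varphi(y_t)}$. These events are increasing,
and they are independent of $F_0\cap R$. By Lemma~\ref{lem:harris}, the
probability that all of them occur and that $F_0\cap R=\emptyset$ is at
least
\[
 \exp\Bigl(-\lambda\nu(R)-\sum_{t\text{ exposed}}\varphi(y_t)\Bigr)
 \ge e^{-\Oh(\kappa)}.
\]

In that case, consider any round $t\in[\tau+\Lambda]$. If it is not live,
then $F\cap S_t=\emptyset$ because $F$ avoids $R$. If it is exposed, then
$F_0\cap S_t$ meets two tracks. Otherwise, two nodes of the triple lie in
$S_t$. As $i_F\le\tau$ by \eqref{eq:heads}, the set $F$ blocks the schedule.
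The overall probability is at least $e^{-\Oh(\kappa)}/(L(WD)^3)$, and the
claim follows from the choice of $L$ and $W$.
\end{proof}

\noindent The distribution of $F$ does not depend on the schedule, so
sufficiently many samples block all schedules at once.

\begin{theorem}
\label{thm:lower}
There is a constant $c>0$ such that, for all sufficiently large $n$ and all
$2\le D\le n^c$, some network with $n$ nodes and radius $D$ requires at
least
\[
 D+c\bigl(\sqrt D\log n+(\log n)^2\bigr)
\]
rounds for broadcasting.
\end{theorem}
\begin{proof}
Take $K=\lceil WD^2(De^\kappa)^{C_1}\rceil$ independent sets as in
Lemma~\ref{lem:block}. The probability that none of them blocks a fixed
track schedule is at most $e^{-WD^2}$. Blocking depends only on
$(S_1,\ldots,S_{D-1})$, and there are at most $2^{WD^2}$ such sequences. So
some family of at most $K$ sets blocks every track schedule. The
corresponding network from Definition~\ref{def:tracks} has no broadcast
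schedule of length $D+\Lambda$. It has at most $1+WD+KD\le(De^\kappa)^{C_2}$
nodes, for an absolute constant $C_2\ge10$.

If $(\log n)^2\le D\le n^{1/(2C_2)}$, choose
$\Lambda=\lfloor\sqrt D\log n/(2C_2)\rfloor$. For large $n$ we have
$\sqrt D\le\Lambda\le D/20$, and the network has at most $n$ nodes. Add new
out-neighbors of $s$ until it has exactly $n$. Since
$\sqrt D\log n\ge(\log n)^2$, this proves the claim in this range.

If $D<(\log n)^2$, attach a network from Theorem~\ref{thm:ablp} to the end
of a path with $D-2$ edges. This requires $D-2+\Omega((\log n)^2)$ rounds,
which suffices because now $\sqrt D\log n<(\log n)^2$.
\end{proof}

\section{A Matching Broadcast Schedule}
\label{sec:upper}

We construct the schedule from its last round to its first, maintaining a
set $X$ of nodes that the earlier rounds must inform. As in the gathering
spanning trees of~\cite{GPX07}, transmissions without conflicts take one
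round, and a conflict is paid for by merging two routes. Reasoning backward
in time was used by Ghaffari, Haeupler, and Khabbazian~\cite{GHK15} to
analyze schedules on those trees. We do not fix a tree. Instead, we let
routes merge along whichever edge causes the conflict, however far back it
points.

Let $d(v)$ be the distance from $s$ to $v$. For each $v\ne s$, fix an
in-neighbor $p(v)$ with $d(p(v))=d(v)-1$. For a new parameter
$0<\beta\le1/(8(m+1))$, put
\[
 w(v)=(1-\beta)^{-d(v)},\qquad \varepsilon=2(m+1)\beta\le\frac14 .
\]
Replacing $v$ by $p(v)$ multiplies its weight by $1-\beta$. We show that the
weight of the whole set $X$ can always be reduced at almost this rate.

\begin{lemma}
\label{lem:contraction}
For every nonempty $X\subseteq V\setminus\{s\}$, one can find in polynomial
time a set $X'\subseteq V\setminus\{s\}$ and a block of $k\in\{1,m+1\}$
rounds with the following properties. If $X'$ is informed before the block,
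then $X$ is informed after it, and
\[
 w(X')\le e^{-(1-2\varepsilon)\beta k}\,w(X).
\]
\end{lemma}
\begin{proof}
Form a directed graph on $X$ with an edge from $x$ to $y\ne x$ whenever
$p(x)\in N^-(y)$. Let $A,B,C$ be the partition from
Lemma~\ref{lem:partition}. Because $A$ is independent, $p(x)$ is the only
in-neighbor of $x\in A$ in $p(A)$. Hence all of $A$ is informed after a
round in which exactly the nodes of $p(A)$ transmit. Here and below, a node
that cannot hear because it transmits is already informed.

Suppose first that $w(B)\le\varepsilon w(X)$. Then
$w(A)\ge(1-2\varepsilon)w(X)$. Use this single round, and let
$X'=(p(A)\cup B\cup C)\setminus\{s\}$. We obtain
\[
 w(X')\le w(X)-\beta w(A)\le\bigl(1-(1-2\varepsilon)\beta\bigr)w(X).
\]

Now suppose that $w(B)>\varepsilon w(X)$. Every node of $B$ has an
in-neighbor in $p(A)$. By Lemma~\ref{lem:decay}, $m$ further rounds with
transmitters in $p(A)$ inform a set $B_0\subseteq B$ with
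$w(B_0)\ge w(B)/2$. Let
$X'=(p(A)\cup(B\setminus B_0)\cup C)\setminus\{s\}$. Then
\[
 w(X')\le w(X)-w(B_0)\le(1-\varepsilon/2)\,w(X)
 =\bigl(1-(m+1)\beta\bigr)w(X).
\]
In both cases the claim follows from $1-x\le e^{-x}$.
\end{proof}

\noindent It remains to iterate the lemma and to balance the choice of
$\beta$.

\begin{theorem}
\label{thm:upper}
For every network of radius $D$, a broadcast schedule of length
\[
 D+\Oh\bigl(\sqrt{D\log\Delta\log n}+\log\Delta\log n\bigr)
\]
can be computed deterministically in polynomial time.
\end{theorem}
\begin{proof}
Start with $X=V\setminus\{s\}$, and apply Lemma~\ref{lem:contraction} until
the set is empty. Executing the blocks in the reverse order of their
construction informs every node.

The initial weight is at most $n(1-\beta)^{-D}\le ne^{\beta(1+\beta)D}$, and
every nonempty set has weight at least $1$. Hence the blocks other than the
last one constructed have total length at most
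\[
 \frac{\log n+\beta(1+\beta)D}{(1-2\varepsilon)\beta}
 \le(1+4\varepsilon)\Bigl((1+\beta)D+\frac{\log n}{\beta}\Bigr)
 =D+\Oh\Bigl(m\beta D+\frac{\log n}{\beta}\Bigr).
\]
The last block adds at most $m+1\le1/\beta$ rounds. Choosing
$1/\beta=8(m+1)+\lceil\sqrt{mD/\log n}\,\rceil$ gives the stated length.
Since $1/\beta$ is an integer, all weights are rationals with polynomially
many bits.
\end{proof}

\noindent We may take $\Delta\le n$, and
$2\sqrt D\log n\le D+(\log n)^2$. Theorems~\ref{thm:ablp},
\ref{thm:lower}, and~\ref{thm:upper} therefore determine the broadcast time.

\begin{corollary}
Among directed networks with $n$ nodes and radius $D\ge2$, the worst-case
length of an optimal broadcast schedule is $\Theta(D+(\log n)^2)$. For
$D\le n^c$, it is $D+\Theta(\sqrt D\log n+(\log n)^2)$.
\end{corollary}

\section{An Optimal Gossiping Schedule}
\label{sec:gossip}

Now let the network be strongly connected with diameter $D$. We gather all
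messages at an arbitrary node $s$ and then broadcast them. In this section,
$d(v)$ denotes the distance from $v$ \emph{to} $s$, and for $v\ne s$ we fix
an \emph{out}-neighbor $p(v)$ with $d(p(v))=d(v)-1$. A \emph{carrier set} is
a set $X\subseteq V\setminus\{s\}$ such that every message is known to $s$
or to a node of $X$.

Merging is more expensive than before, since a node hears its in-neighbors
one at a time. The usual coloring argument bounds this cost.

\begin{lemma}
\label{lem:delivery}
Suppose that each node $y$ of a set $Y$ has a designated out-neighbor $q(y)$
with $|N^-[q(y)]\cap Y|\le k$. Then one can schedule $2k$ rounds during
which $q(y)$ hears $y$ for every $y\in Y$.
\end{lemma}
\begin{proof}
Join each $y$ to the other nodes of $N^-[q(y)]\cap Y$. Every subgraph of the
resulting undirected graph has average degree at most $2k-2$, so it can be
colored greedily with $2k$ colors. Let each color class transmit in its own
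round.
\end{proof}

\noindent A merge may thus take $\Theta(\Delta)$ rounds. To save the factor
$\log\Delta$, we postpone all expensive merges and perform them together, so
that they shrink the potential by a power of $\Delta$. We cut the distances
into \emph{slabs} of width $\Delta$ and assign the same \emph{value} $u$ to
all nodes of a slab. Put
\[
 j(v)=\lceil d(v)/\Delta\rceil,\qquad
 u(v)=\Delta^{4j(v)},\qquad
 g=\lceil\sqrt\Delta\,\rceil,\qquad
 \gamma=\frac1{4g}.
\]
Progress within a slab is measured by the weight
\[
 w(v)=u(v)\,(1-\gamma)^{-(d(v)-(j(v)-1)\Delta)},
\]
which satisfies $u(v)\le w(v)\le u(v)e^{2\gamma\Delta}$.

\begin{definition}[Epoch]
\label{def:epoch}
An epoch starts with a carrier set $X$, all of whose nodes are
\emph{active}. Write $Y$ for the current set of active nodes. The following
phase is repeated until $Y$ is empty or at least $8\Delta$ rounds have been
used.
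\begin{enumerate}
\item While there are $x,y\in Y$ with $y\in N^-[p(x)]$ and $j(y)<j(x)$,
 remove $y$ from $Y$ and record it as \emph{parked}.
\item While some $x\in Y$ satisfies $|N^-[p(x)]\cap Y|>g$, remove the nodes
 of $N^-[p(x)]\cap Y$ from $Y$ and record them as a \emph{group} with
 \emph{hub} $p(x)$.
\item Form a directed graph on $Y$ with an edge from $x$ to $y\ne x$
 whenever $y\in N^-[p(x)]$. Let $A,B,C$ be the partition from
 Lemma~\ref{lem:partition} for the weights $w$.
 \begin{enumerate}
 \item If $w(A)\ge w(Y)/2$, let $A$ transmit for one round, and remove $A$
  from $Y$.
 \item Otherwise, put $q(x)=p(x)$ for $x\in A$, and choose for each $y\in B$
  a node $q(y)\in p(A)$ with $y\in N^-[q(y)]$. Use $2g$ rounds to let $q(y)$
  hear $y$ for all $y\in A\cup B$ with $y\ne q(y)$. Remove $A\cup B$ from
  $Y$.
 \end{enumerate}
 Then, for each $x\in A$, add $p(x)$ to $Y$ if $j(p(x))=j(x)$, and record
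 $p(x)$ as parked otherwise.
\end{enumerate}
At the end, every node that belongs to a group and is not a hub chooses the
hub of one of its groups. Use $2\Delta+2$ rounds to let each such node be
heard by its chosen hub. The output $X'$ consists of all active nodes,
parked nodes, and hubs, except for $s$.
\end{definition}

\noindent In step 3(a), the independence of $A$ ensures that $p(x)$ hears
$x$ for every $x\in A$. Step 3(b) is possible by step 2 and
Lemma~\ref{lem:delivery} with $k=g$. The final delivery is possible by the
same lemma with $k=\Delta+1$. Throughout the phases, every message is known
to $s$, an active node, a parked node, or a member of a group. Thus $X'$ is
a carrier set.

\begin{lemma}
\label{lem:epoch}
If $\Delta$ exceeds a sufficiently large absolute constant, then an epoch
takes at most $12\Delta$ rounds and satisfies
$u(X')\le\Delta^{-1/3}u(X)$.
\end{lemma}
\begin{proof}
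There are at most $8\Delta$ phases and at most
$8\Delta+2g+2\Delta+2\le12\Delta$ rounds. Put $U=u(X)$. A node enters $Y$
only as the replacement of a node of equal value. Hence $u(Y)\le U$ at all
times, and the nodes removed without replacement have total value at most
$U$, counted with multiplicity. We bound the four contributions to $u(X')$.

A node parked in step 3 has $\Delta^{-4}$ times the value of a node removed
without replacement. These nodes contribute at most $\Delta^{-4}U$.

In one execution of step 1, an active node $x$ causes at most $\Delta$ nodes
to be parked, each of value at most $\Delta^{-4}u(x)$. Over all phases,
these nodes contribute at most $8\Delta^{-2}U$.

Every $y\in N^-[p(x)]$ satisfies $d(y)\le d(p(x))+1=d(x)$. After step 1, all
active nodes of $N^-[p(x)]$ therefore lie in the slab of $x$. So a group
consists of more than $g$ nodes of value $u(x)$, while its hub has value at
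most $u(x)$. The hubs contribute at most $U/g$.

Finally, consider the nodes that remain active. Step 3(a) takes one round
and multiplies $w(Y)$ by at most $1-\gamma/2$. In step 3(b) we have
$w(B)>w(Y)/4$, so its $2g$ rounds multiply $w(Y)$ by at most
$3/4\le e^{-\gamma g}$. In both cases $w(Y)$ is multiplied by at most
$e^{-\gamma/2}$ per round used. At the end, either $Y$ is empty or
\[
 u(Y)\le w(Y)\le Ue^{2\gamma\Delta}e^{-4\gamma\Delta}=Ue^{-\Delta/(2g)}.
\]
Altogether,
$u(X')\le(\Delta^{-4}+8\Delta^{-2}+1/g+e^{-\Delta/(2g)})\,U\le\Delta^{-1/3}U$
for large $\Delta$.
\end{proof}

\noindent Repeating epochs until no carrier is left gives the schedule.

\begin{theorem}
\label{thm:gossip}
For every strongly connected network with diameter $D$ and in-degrees at
most $\Delta\le n$, a gossiping schedule of length
\[
 \Oh\Bigl(D+\frac{\Delta\log n}{\log\Delta}\Bigr)
\]
can be computed deterministically in polynomial time.
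\end{theorem}
\begin{proof}
Increasing $\Delta$ to an absolute constant changes the claimed bound only
by a constant factor, so we may assume that Lemma~\ref{lem:epoch} applies.
The initial carrier set $V\setminus\{s\}$ has value at most
$n\Delta^{4(D/\Delta+1)}$, and every nonempty set has value at least $1$.
The carrier set is therefore empty after
$\Oh(1+D/\Delta+\log n/\log\Delta)$ epochs of at most $12\Delta$ rounds
each. At this point $s$ knows all messages. By Theorem~\ref{thm:upper}, it
can broadcast them in $\Oh(D+\log\Delta\log n)$ rounds, and
$\log\Delta=\Oh(\Delta/\log\Delta)$.
\end{proof}

\noindent The matching lower bound is the one noted in~\cite{CMX09}. Every
gossiping schedule needs $D$ rounds. Moreover, consider an undirected
complete tree in which every inner node has $\Delta-1\ge2$ children. A node
must hear each child in a separate round after that child has gathered its
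own subtree. By induction, a node at height $h$ needs $(\Delta-1)h$ rounds,
and the root has height $\Theta(\log n/\log\Delta)$.

\begin{corollary}
The bound $\Oh(D+\Delta\log n/\log\Delta)$ for gossiping is optimal in the
worst case, for both directed and undirected networks.
\end{corollary}

\section{Conclusion}
\label{sec:conclusion}

With known topology, broadcasting and gossiping have the same worst-case
order of growth in directed and in undirected networks. An edge that lets
one route jam another also lets the two routes merge, and the merge pays for
the delay. Direction does show in the second-order term of broadcasting,
which grows from $\Theta((\log n)^2)$ to
$\Theta(\sqrt D\log n+(\log n)^2)$.

We have determined this term only for $D\le n^c$, and we have not optimized
$c$. For $n^c<D\le n/2$, prefixing our construction with a path shows that
the overhead remains $n^{\Omega(1)}$, but its exponent is open. Our
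receivers also have large in-degree. Is the term
$\sqrt{D\log\Delta\log n}$ in Theorem~\ref{thm:upper} necessary when
$\Delta$ is small?

\section*{Use of AI tools}
The results and the text were produced by an AI system (Claude, Anthropic).
The proofs have not been independently verified.

\end{document}
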